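\documentclass[pra,reprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{Quantum oscillations in interacting Fermi gases:\\ a de Haas--van Alphen formula for rotating traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the angular momentum of a slowly rotating, harmonically trapped two-component Fermi gas with a regularized contact interaction of either sign. The temperature and the mean-field energy are both of the order of the level spacing. We prove that, at large atom number, the exact thermal one-body density matrix differs from a Hartree one by a vanishing fraction of a single shell. This gives a closed formula for the quantum oscillations of the interacting gas. In planar and commensurate traps their relative amplitude stays finite as the atom number grows. In a planar trap the interaction only shifts their phase, and it drops out at fixed mean atom number, so that they provide a thermometer that is independent of the coupling. In a spherical trap the interaction damps them algebraically, through dephasing between classical orbits.
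\end{abstract}

\maketitle

\section{Introduction}

The de Haas--van Alphen effect is useful in metals because it survives the interaction between electrons. Luttinger argued that the Lifshitz--Kosevich formula keeps its form in a Fermi liquid~\cite{Luttinger}. Later work showed that the inelastic lifetime does not damp the oscillations in the way that impurities do~\cite{Fowler,Martin}, and that Luttinger's expansion can fail in two dimensions~\cite{Curnoe}. These conclusions rest on diagrammatic expansions.

For neutral atoms, rotation takes the place of the magnetic field. Grenier, Kollath and Georges~\cite{GKG} found that the angular momentum of a trapped ideal Fermi gas, divided by its rigid-body value, oscillates with the atom number. The effect is strongest at slow rotation and is very sensitive to temperature, and they proposed it as a thermometer. They left the role of interactions open, suggesting an exponential Dingle factor set by the quasiparticle lifetime.

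For independent particles the problem is well understood. There are asymptotic and exact results for the planar oscillator in a magnetic field~\cite{Ishikawa,Gazeau}, rigorous semiclassical trace formulas~\cite{Combescure}, and periodic-orbit theories of orbital magnetism and of nuclear moments of inertia~\cite{Richter,Deleplanque}. For interacting atoms, the closest works are those of Heiselberg and Mottelson~\cite{Heiselberg} on the splitting of oscillator shells, and of Yu \emph{et al.}~\cite{Yu} on beats in the shell energy. Both describe the normal state in a mean-field approximation. Rigorous derivations of mean-field theory for trapped fermions, which use a different scaling of the interaction, reach the Thomas--Fermi description~\cite{FLS,LMT,Cardenas} and do not resolve single shells. To our knowledge, quantum oscillations have not been derived from an interacting many-body Hamiltonian with control of the error.

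In this paper we give such a derivation, for interactions that move the levels by an arbitrary fixed multiple of their spacing. After defining the model (Sec.~\ref{sec:model}), we state an error bound for Hartree theory and the resulting oscillation formula (Sec.~\ref{sec:results}). We explain their physical content (Sec.~\ref{sec:picture}), evaluate the formula in planar and spherical traps (Sec.~\ref{sec:parameters}), and discuss thermometry (Sec.~\ref{sec:thermo}). The proofs are in the appendices.

\section{Model and observables}
\label{sec:model}

\subsection{General framework}

We set $\hbar$, $k_B$, the atomic mass and the radial trap frequency $\omega_0$ to one. As in Ref.~\cite{GKG}, $\alpha$ is the rotation frequency and $\alpha_z$ the axial trap frequency. The one-body Hamiltonian and angular momentum are
\begin{equation}
h=\tfrac12\left(p^2+r_\perp^2+\alpha_z^2z^2\right),\qquad \ell=(\vec r\times\vec p)_z .
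\end{equation}
Their common eigenfunctions $\varphi_\nu$, with $\nu=(n_+,n_-,n_z)$, have eigenvalues
\begin{equation}
e_\nu=\varepsilon_0+n_++n_-+\alpha_zn_z,\qquad \ell_\nu=n_--n_+ ,
\end{equation}
where $\varepsilon_0=1+\alpha_z/2$. Besides this case, $d=3$, we treat the planar gas, $d=2$, which has no axial motion and $\varepsilon_0=1$.

The gas has two spin states with the same chemical potential $\mu$. It is in the grand canonical state $\Gamma\propto e^{-K/T}$, with
\begin{align}
K&=\sum_{\nu,\sigma}(e_\nu-\alpha\ell_\nu-\mu)\,c^\dagger_{\nu\sigma}c_{\nu\sigma}+W,\\
W&=g\int dr\,n_\up(r)n_\dn(r),\qquad n_\sigma=\psi^\dagger_\sigma\psi_\sigma .
\end{align}
A contact interaction needs a cutoff, which we include in the field:
\begin{equation}
\psi_\sigma(r)=\sum_\nu\chi(e_\nu/\mu)\,\varphi_\nu(r)\,c_{\nu\sigma}.
\end{equation}
Here $0\le\chi\le1$ is any fixed smooth function that equals $1$ on $[0,2]$ and vanishes beyond some $\kappa>2$. The oscillation formula will not depend on $\chi$. At $g=0$ we have two copies of the gas of Ref.~\cite{GKG}.

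The parameters that we keep fixed as $\mu\to\infty$ are $T$ and
\begin{equation}
\lambda=\alpha\mu,\qquad U=g\,n_0 ,
\end{equation}
where $n_0=(\mu/2\pi)^{d/2}/\Gamma(1+d/2)$ is the central Thomas--Fermi density of one spin state. Thus $\lambda$ and $U$ measure the rotational and mean-field shifts of the levels in units of $\hbar\omega_0$. Neither needs to be small. In three dimensions the Born relation $g=4\pi a$ gives $U=(4/3\pi)\,k_Fa\,\mu$.

\subsection{Angular momentum}

Let $\gamma$ be the one-body density matrix of either spin state in $\Gamma$. The mean atom number is $N=2\Tr\gamma$. The observable of Ref.~\cite{GKG} is
\begin{equation}
R=\frac{\langle L_z\rangle}{\langle L_z\rangle^{(cl)}}=\frac{\Tr(\ell\gamma)}{\alpha\Tr(r_\perp^2\gamma)} ,
\end{equation}
which equals one for a classical gas. The number of orbitals per unit energy at the Fermi level is of the order of
\begin{equation}
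\cN=\mu\quad(d=2),\qquad \cN=\mu^2/\alpha_z\quad(d=3).
\end{equation}
Since $|\ell|\lesssim\mu$ and the denominator of $R$ is of order $\lambda\mu\cN$, we need to know $\gamma$ to much better than $\cN$ particles.

\section{Oscillations in the angular momentum}
\label{sec:results}

Let $\Pi$ project on the orbitals with $e_\nu\le\mu$, and let $\bar n(r)=\Pi(r,r)$ be their density. With $X=\chi(h/\mu)$, define the Hartree potential
\begin{equation}
V=g\,X\bar nX .
\end{equation}
It is explicit and involves no self-consistency. We write $f(E)=1/(1+e^{E/T})$, and $\|\cdot\|_1$ for the trace norm.

\medskip
\noindent\textbf{Result 1.} \emph{Let $|U|\le U_0$ and $|\lambda|\le\lambda_0$, and let $T$ lie in a compact subset of $(0,\infty)$. There is a constant $C$, depending only on these ranges and on $\chi$, such that for all $\mu\ge2+2\lambda_0$ and all $0<\alpha_z\le\mu$,}
\begin{align}
&\big\|\gamma-f(h-\alpha\ell+V-\mu)\big\|_1\le C\,\cN\,\epsilon,\label{eq:res1}\\
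&\epsilon=\left(U^2\mu^{-2/7}+|U|\,\mu^{-1}\right)\log^3\mu .\label{eq:eps}
\end{align}

The proof is in Appendices~\ref{app:kernels} and~\ref{app:hartree}. The error is a vanishing fraction of one shell, whatever the sign and size of the fixed coupling $U$.

To state the second result, rescale positions and momenta by $\sqrt\mu$. Then $h/\mu$, $\ell/\mu$ and the trap potential divided by $\mu$ become classical functions $H$, $L$ and $v$. Let $\langle\cdot\rangle_F$ be the microcanonical average on the surface $H=1$, and let $w$ be the time average of $(1-v)^{d/2}$ along an orbit on this surface. The classical motion has period $\tau=2\pi$ for $d=2$. For $d=3$ it has period $\tau=2\pi q$ if $\alpha_z$ is a fraction with denominator $q$ in lowest terms.

\medskip
\noindent\textbf{Result 2.} \emph{For the planar gas, and for any fixed rational $\alpha_z$, as $\mu\to\infty$,}
\begin{equation}
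R=1+2\sum_{m\ge1}\cT(m\tau)\,\mathrm{Re}\!\left[\cD_m\,e^{im\tau(\mu-\varepsilon_0)}\right]+o(1),
\label{eq:res2}
\end{equation}
\emph{where $y_m=m\tau\lambda$ and}
\begin{equation}
\cT(t)=\frac{\pi Tt}{\sinh\pi Tt},\quad
\cD_m=\frac{\big\langle L\sin(y_mL)\,e^{-im\tau Uw}\big\rangle_F}{y_m\langle L^2\rangle_F}.
\label{eq:Dm}
\end{equation}
\emph{For fixed irrational $\alpha_z$, $R\to1$. The convergence is uniform for $T>0$, $\lambda>0$ and real $U$ in compact sets.}

\medskip
The proof is in Appendix~\ref{app:trace}. Orbit averages like those in $\cD_m$ are familiar for perturbed periodic one-body systems~\cite{Weinstein,Creagh}, and the case $U=0$ belongs to the known independent-particle theory. The new statement is that Eq.~\eqref{eq:res2} holds for the exact state of the interacting gas, with no further damping or renormalization.

\section{Qualitative interpretation}
\label{sec:picture}

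The arguments of this section are only a guide to the proofs.

\subsection{Why correlations drop out}

In our regime $k_Fa\sim1/\mu$. The correlation energy is then of order $(k_Fa)^2N\mu\sim\cN$, which is as large as the shell energy. A variational estimate that discards correlations therefore cannot establish the oscillations.

We look instead at the potential felt by one atom. Its mean is $V$. Its fluctuations are also of order $U$, but they have frequencies of order $\mu$. A slow fluctuation must create two particles and a hole close to the Fermi level, and the Pauli principle leaves little room for this. This is Landau's phase-space argument. Occupation numbers respond to fluctuations at frequencies of order $T$, so only the mean matters. Appendix~\ref{app:hartree} makes this precise without expanding in $U$.

\subsection{Dephasing between orbits}

In $m$ periods an atom at the Fermi level acquires the phase $m\tau(\mu-\varepsilon_0+\lambda L-Uw)$. The thermal spread of energies gives the Lifshitz--Kosevich factor $\cT$. The spread of $L$ and $w$ over the orbits gives $\cD_m$. The interaction therefore reduces the signal only if different orbits see different average densities.

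\section{Influence of physical parameters}
\label{sec:parameters}

\subsection{Planar trap}

For $d=2$ the Hartree potential is harmonic inside the cloud, as noted in Ref.~\cite{Heiselberg}. The virial theorem gives $w=1/2$ on every orbit. Moreover, $L$ is uniformly distributed on $[-1,1]$. With $j_1(y)=\int_0^1L\sin(yL)\,dL$ the spherical Bessel function, Eq.~\eqref{eq:res2} becomes
\begin{align}
R&=1+\sum_{m\ge1}A_m\cos\!\big[2\pi m(\mu-U/2)\big]+o(1),\label{eq:planar}\\
A_m&=\frac{4\pi^2mT}{\sinh(2\pi^2mT)}\;\frac{3j_1(2\pi m\lambda)}{2\pi m\lambda}.\label{eq:Am}
\end{align}
No harmonic is damped by the interaction.

The phase shift also disappears if one controls the mean atom number. Appendix~\ref{app:trace} shows that
\begin{equation}
N(\mu,U)=N(\mu-U/2,0)+o(\mu)
\label{eq:N}
\end{equation}
at fixed $\alpha$ and $T$. For the ideal gas $\partial N/\partial\mu$ is at least a constant times $\mu$, because the nearest shell has about $\mu$ orbitals, all within a bounded distance of the Fermi level. The ideal gas with the same $N$ thus has chemical potential $\mu-U/2+o(1)$. Equation~\eqref{eq:planar} then gives
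\begin{equation}
R(N,T,\alpha;U)=R(N,T,\alpha;0)+o(1).
\label{eq:universal}
\end{equation}

\subsection{Spherical trap}

For $\alpha_z=1$, let $s$ be the square of the rescaled total angular momentum. It is uniform on $[0,1]$, and $L$ is uniform on $[-\sqrt s,\sqrt s]$. Along an orbit $2v=1+\sqrt{1-s}\,\cos2t$, so that
\begin{align}
w(s)&=2^{-3/2}\,{}_2F_1\!\left(-\tfrac34,-\tfrac14;1;1-s\right),\\
\cD_m&=\frac{6}{y_m}\int_0^1ds\,\sqrt s\;j_1(y_m\sqrt s)\,e^{-2\pi imUw(s)} .
\end{align}
The function $w$ describes the level splitting of Ref.~\cite{Heiselberg}. Its derivative is
\begin{equation}
w'(s)=-\frac{3}{32\sqrt2}\;{}_2F_1\!\left(\tfrac14,\tfrac34;2;1-s\right),
\end{equation}
so $w$ and $|w'|$ both decrease with $s$. The total variation of $w$ is only $\Delta w=4/(3\pi)-2^{-3/2}\simeq0.071$.

Suppose that $y_m\le2$. In the variable $u=w(0)-w(s)$,
\begin{equation}
|\cD_m|=\left|\int_0^{\Delta w}\!du\,p(u)\,e^{2\pi imUu}\right|,\quad
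p=\frac{6\sqrt s\,j_1(y_m\sqrt s)}{y_m|w'(s)|}.
\end{equation}
The weight $p$ starts from zero and is strictly increasing, because $(xj_1)'=\sin x-j_1\ge2x/3-x^3/6$. This has three consequences.

First, the damping sets in slowly. The phases fill an interval of length $2\pi m|U|\Delta w$, so for $m|U|\Delta w\le1/2$,
\begin{equation}
|\cD_m(U)|\ge\cD_m(0)\cos(\pi mU\Delta w).
\end{equation}
At $|U|=2$ the first harmonic has lost less than $10\%$ of its amplitude.

Second, $\cD_m$ never vanishes. An integration by parts gives a boundary term of modulus $p(\Delta w)=\int p'$, and an integral $\int p'e^{2\pi imUu}$ of strictly smaller modulus. The shell energy, by contrast, has beat nodes caused by the interference of circular and diametral orbits~\cite{Yu}. Here the diametral orbits have no weight, since they carry no angular momentum.

Third, this last integral tends to zero for large $|U|$, so that
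\begin{equation}
|\cD_m|\simeq\frac{32\sqrt2}{\pi m|U|}\,\frac{j_1(y_m)}{y_m}.
\end{equation}
The damping is a power law rather than an exponential.

\subsection{Weak axial confinement}

For $\alpha_z=1/q$ the first harmonic in Eq.~\eqref{eq:res2} carries the factor $\cT(2\pi q)$, which is exponentially small once $T\gg\alpha_z$. The oscillations of period $\hbar\omega_0$ that remain in elongated traps~\cite{GKG} therefore belong to the $o(1)$ term. They come from the last radial shell, which suggests a relative size $1/\mu$.

Result~1 still applies, because it is uniform in $\alpha_z$. It gives $\langle L_z\rangle$ with an error $O(\epsilon)$ in units of $\mu\cN$. This covers the limit $N\to\infty$ at fixed $\alpha_zN$ studied in Ref.~\cite{GKG}, with an error that does not grow with $N$. The error is $o(1/\mu)$ if $|U|\le\mu^{-3/8}$. For $U$ of order one our bound does not resolve these smaller oscillations.

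\section{Thermometry from the angular momentum}
\label{sec:thermo}

Two ways of measuring $R$ are described in Ref.~\cite{GKG}, and the angular momentum of an interacting Fermi gas has been measured through the precession of a quadrupole mode~\cite{Riedl}. To turn such data into a temperature, one must know how much of the damping is thermal.

In a planar trap, Eqs.~\eqref{eq:Am} and~\eqref{eq:universal} show that none of it is due to the interaction. The measured curve $R(N)$ can be fitted with the ideal-gas curve, without knowledge of $g$. The sensitivity is high: for $\lambda=1/4$, the limiting amplitude $A_1$ falls from $0.48$ at $T=0.15$ to $0.05$ at $T=0.3$. For $N=100$, where $\mu\simeq10$, these temperatures are $T/T_F\simeq0.015$ and $0.03$. We have not quantified the finite-size corrections at such atom numbers.

In a spherical trap the interaction contributes the factor $\cD_m$, which is independent of $T$. It can be divided out if $U$ is known. It should not be interpreted as a measurement of the quasiparticle lifetime.

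\section{Summary and outlook}

We have extended the quantum oscillations of Ref.~\cite{GKG} to an interacting gas and derived their amplitude and phase from the many-body Hamiltonian. When the mean-field energy is comparable to the level spacing, the lifetime plays no role at leading order. The interaction acts through the orbit average of the Hartree potential, which produces a pure phase shift in a planar trap and an algebraic damping in a spherical one.

The results are asymptotic in $\mu$, and we have not computed the constant in Eq.~\eqref{eq:res1}. They assume slow rotation, the grand canonical ensemble, and a cutoff at an arbitrary fixed multiple of the Fermi energy. Two problems remain open. One is to improve Eq.~\eqref{eq:eps} enough to treat elongated traps at $U\sim1$. The other is the regime of fixed $k_Fa$, where Fermi-liquid corrections and pairing should appear.

\appendix

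\section{Estimates for the oscillator}
\label{app:kernels}

Throughout, $C$ denotes a constant as in Result~1. Let $\fh$ be the span of the orbitals with $e_\nu\le\kappa\mu$, and $P$ the projector on it. The other orbitals do not interact. They cancel exactly in Eq.~\eqref{eq:res1} and are exponentially empty, so in Appendices~\ref{app:kernels} and~\ref{app:hartree} we work on the finite-dimensional space $\fh$. There $\|\alpha\ell\|\le\kappa\lambda_0$.

Put $\rho=\mu^{d/2}$, so that $|g|\rho\le C|U|$. We have $\psi^\dagger_\sigma(r)=c^\dagger_\sigma(k_r)$, where $k_r=\sum_\nu\chi(e_\nu/\mu)\varphi_\nu^*(r)\varphi_\nu$ and $c^\dagger_\sigma(u)$ creates an atom in the orbital $u$. Define
\begin{equation}
k_r^t=e^{ith}k_r,\qquad S_t(r,r')=\langle k_r,k^t_{r'}\rangle .
\end{equation}
Then $S_t$ is the kernel of $X^2e^{ith}$, and it is symmetric in $r$ and $r'$. Let $P_I$ project on the orbitals of $\fh$ with energy in an interval $I$ of length $|I|\ge1$. We shall use
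\begin{align}
P(r,r)&\le C\rho,\label{eq:K1}\\
\int dr'\,|S_t(r,r')|&\le C(1+\mu|t|)^{d/2},\label{eq:K2}\\
P_I(r,r)&\le C\rho\,|I|\,\mu^{-1}\log\mu,\label{eq:K3}\\
\Tr P_I&\le C\cN|I| .\label{eq:K4}
\end{align}

The last bound follows by counting states. For the others we use Mehler's formula. For $\mathrm{Re}\,z>0$, the kernel of $e^{-zh}$ is a product over Cartesian directions, of frequencies $\varpi$, of
\begin{equation}
\sqrt{\frac{\varpi}{2\pi\sinh\varpi z}}\;
e^{-\frac\varpi4\left[(x-x')^2\coth\frac{\varpi z}2+(x+x')^2\tanh\frac{\varpi z}2\right]} .
\label{eq:mehler}
\end{equation}
Equation~\eqref{eq:K1} follows from $P\le e^\kappa e^{-h/\mu}$.

Write $\varpi z=a+ib$. The integral over $x'$ of the modulus of~\eqref{eq:mehler} is at most
\begin{equation}
\left(\frac{|\sinh(a+ib)|}{\sinh a\cosh a}\right)^{1/2}\le\left(1+\frac{b^2}{a^2}\right)^{1/4},
\end{equation}
because $|\sinh(a+ib)|^2=\sinh^2a+\sin^2b$. For $E\ge0$ we can write $\chi^2(E)=\int ds\,\theta(s)e^{-(1-is)E}$ with a Schwartz function $\theta$. Taking $z=(1-is)/\mu-it$ and integrating over $s$ gives Eq.~\eqref{eq:K2}.

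For a unit interval centered at $E$,
\begin{equation}
P_I\le\frac{2e^\kappa e^{-h/\mu}}{1+(h-E)^2}=e^\kappa\!\int dt\,e^{-|t|}e^{it(h-E)-h/\mu}.
\end{equation}
By Eq.~\eqref{eq:mehler}, the diagonal of the last exponential is bounded by $C\mu^{d/2-1}(\mu^{-2}+\sin^2t)^{-1/2}$. The integral over $t$ gives a logarithm. Summing over unit intervals proves Eq.~\eqref{eq:K3}.

\section{Proof of Result 1}
\label{app:hartree}

We use the operator-space form of the equations of motion, as in Mori's theory~\cite{Mori}. The use of smeared, bounded fields to control continuum fermions follows the idea of Ref.~\cite{Gebert}.

\subsection{An exact equation for $\gamma$}

Give the operators that are odd in the fields the scalar product $(A,B)=\langle\{A^\dagger,B\}\rangle$, with the average taken in $\Gamma$, and the corresponding norm $|A|_\Gamma$. The Liouvillian $\cL=[K,\cdot\,]$ is self-adjoint for this product, and $\iota:u\mapsto c_\up^\dagger(u)$ is an isometry. In an eigenbasis of $K$ with Gibbs weights $p_a$, we have $(p_a+p_b)f(K_a-K_b)=p_a$. Hence $(A,f(\cL)B)=\langle BA^\dagger\rangle$, and
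\begin{equation}
\gamma=\iota^\dagger f(\cL)\,\iota .
\end{equation}

Let $\xi=h-\alpha\ell+V-\mu$. The equation of motion reads $\cL\iota=\iota\xi+J$, with
\begin{equation}
J(u)=g\int dr\,(Xu)(r)\,\psi^\dagger_\up(r)\left[n_\dn(r)-\bar n(r)\right].
\end{equation}
With $G(z)=(z-\xi)^{-1}$, it implies $(z-\cL)^{-1}\iota=\iota G+(z-\cL)^{-1}JG$. Using this identity and its adjoint, we find $\iota^\dagger(z-\cL)^{-1}\iota=G+G\Sigma G$, where
\begin{equation}
\Sigma(z)=\iota^\dagger J+J^\dagger(z-\cL)^{-1}J .
\label{eq:Sigma}
\end{equation}
Now $f(E)=\frac12+T\sum_n(z_n-E)^{-1}$, with $z_n=i\pi T(2n+1)$ and the sum taken symmetrically. Therefore
\begin{equation}
\gamma-f(\xi)=T\sum_nG(z_n)\,\Sigma(z_n)\,G(z_n).
\label{eq:exact}
\end{equation}
We also note that
\begin{equation}
T\sum_n|z_n-E|^{-2}=\frac{\tanh(E/2T)}{2E}\le\frac{C}{1+|E|}.
\label{eq:mats}
\end{equation}

\subsection{Size of the fluctuations}

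Call \emph{factor} any operator $c_\sigma(k_r^t)$ or $c^\dagger_\sigma(k^t_r)$, and count the number $\bar n(r)$ as two factors. By Eq.~\eqref{eq:K1}, a product of $m$ factors has norm at most $C\rho^{m/2}$. We use two elementary rules.

(i) Let $M$ and $M'$ be products of odd numbers of factors. Anticommuting the fields one by one writes $\{M^\dagger,M'\}$ as a sum of a bounded number of terms. Each is an overlap $\pm S$ or $\pm S^*$ between one field of $M$ and one of $M'$, multiplied by the remaining factors.

(ii) If a kernel $k\ge0$ has row and column integrals at most $A$, then $\iint|u(r)|\,k(r,r')\,|u(r')|\le A\|u\|^2$ (Schur's test).

These rules and Eq.~\eqref{eq:K2} give
\begin{equation}
|J(u)|^2_\Gamma\le\big\|\{J(u)^\dagger,J(u)\}\big\|\le CU^2\|u\|^2 .
\label{eq:Jbound}
\end{equation}

\subsection{Comparison with the Fermi sea}

We can also write $\cL\iota=\iota(h-\mu)+J'$, where $J'=\iota(V-\alpha\ell)+J$ satisfies $\|J'\|\le C$. Equation~\eqref{eq:exact} then holds with $\xi$ replaced by $h-\mu$, and with a $\Sigma$ of norm at most $C$. The function $f(E)$ differs from a step by at most $C/(1+|E|)$. With Eq.~\eqref{eq:mats}, this gives for every $u\in\fh$
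\begin{equation}
|\langle u,(\gamma-\Pi)u\rangle|\le C\big\langle u,(1+|h-\mu|)^{-1}u\big\rangle .
\label{eq:apriori}
\end{equation}
Take for $u$ one of $k_r^t$, $\Pi k_r^t$ and $(1-\Pi)k_r^t$. Summing Eq.~\eqref{eq:K3} over unit intervals bounds the right side by $C\rho\delta^2$, where
\begin{equation}
\delta=\mu^{-1/2}\log\mu .
\end{equation}
In particular $|\langle n_\dn(r)\rangle-\bar n(r)|\le C\rho\delta^2$. Since $\iota^\dagger J=gX(\langle n_\dn\rangle-\bar n)X$, we obtain
\begin{equation}
\|\iota^\dagger J\|\le C|U|\delta^2 .
\label{eq:first}
\end{equation}

Let $|0\rangle$ be the Fermi sea in which $\Pi$ is filled for both spins, and $\langle\cdot\rangle_0$ its expectation value. The operators $b=c_\sigma((1-\Pi)k_r^t)$ and $b=c^\dagger_\sigma(\Pi k_r^t)$ annihilate it. Equation~\eqref{eq:apriori} shows that $\langle b^\dagger b\rangle\le C\rho\delta^2$ in the interacting state.

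By Wick's operator identity, a product $M$ of at most four fields equals $\langle M\rangle_0$ plus terms that end with some $b$ or begin with some $b^\dagger$. The Cauchy--Schwarz inequality then gives, for any product $M$ of four factors,
\begin{equation}
|\langle M\rangle-\langle M\rangle_0|\le C\delta\rho^2 .
\label{eq:wick}
\end{equation}

\subsection{Slow fluctuations are small}

Choose a smooth even function $0\le F\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Write $F(E)=\int dt\,\tilde F(t)e^{itE}$, with $\tilde F$ a Schwartz function. Let $1\le\eta\le\mu$, $\Lambda=\mu/\eta$ and $\|u\|=1$. We bound $|F(\cL/\eta)J(u)|_\Gamma$ in three steps.

\emph{Replacing the dynamics.} Let $K_0=K-W+\alpha L_z$ and $\cL_0=[K_0,\cdot\,]$. Up to a phase, $J_t=e^{it\cL_0}J(u)$ is obtained from $J(u)$ by replacing $k_r$ with $k_r^t$. Since $e^{it\cL}$ preserves $|\cdot|_\Gamma$, Duhamel's formula gives
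\begin{equation}
\big|e^{it\cL}J(u)-J_t\big|_\Gamma\le|t|\sup_{|s|\le|t|}\big|[W-\alpha L_z,J_s]\big|_\Gamma .
\end{equation}
Rotation invariance gives $[\alpha L_z,J(u)]=J(\alpha\ell u)$. By the operator-norm bound in Eq.~\eqref{eq:Jbound}, this term contributes at most $C|U|$ to the supremum.

For the other term we use
\begin{equation}
[W,c^\dagger_\sigma(k_r^s)]=g\int dx\,S_s(x,r)\,\psi^\dagger_\sigma(x)\,n_{-\sigma}(x)
\end{equation}
and its adjoint. They show that $[W,J_s]$ is a sum of four terms of the form $g^2\iint dr\,dx\,(Xu)(r)\,S_s(x,r)\,M(r,x)$, possibly with $S_s$ conjugated. Here $M(r,x)$ is a product of five factors built from $k_r^s$ and $k_x$. By rule (i),
\begin{multline}
\big\|\{M(r,x)^\dagger,M(r',x')\}\big\|\le C\rho^4\big[\,|S_0(r,r')|\\+|S_0(x,x')|+|S_s(x,r')|+|S_s(x',r)|\,\big].
\end{multline}
Multiply this by $|S_s(x,r)||S_s(x',r')|$ and integrate over $x$ and $x'$. By Eq.~\eqref{eq:K2}, the resulting kernel has row and column integrals at most $C\rho^4(1+\mu|s|)^{3d/2}$. Rule (ii) gives $|[W,J_s]|_\Gamma\le CU^2(1+\mu|s|)^{3d/4}$.

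Integrating against $\tilde F$, and setting $Y=\int dt\,\tilde F(t)J_{t/\eta}$, we find
\begin{equation}
\big|F(\cL/\eta)J(u)-Y\big|_\Gamma\le C|U|\,\eta^{-1}\Lambda^{3d/4}.
\label{eq:step1}
\end{equation}

\emph{Replacing the state.} By rule (i), $\{J_t^\dagger,J_{t'}\}$ is an integral over $r$ and $r'$ of terms containing one overlap $S_{t'-t}(r,r')$, or its conjugate, and four factors. Equations~\eqref{eq:wick} and~\eqref{eq:K2} and rule (ii) give
\begin{equation}
|Y|_\Gamma^2\le\langle\{Y^\dagger,Y\}\rangle_0+CU^2\delta\,\Lambda^{d/2}.
\label{eq:step2}
\end{equation}

\emph{Pauli blocking.} With $E_0$ the eigenvalue of $K_0$ in $|0\rangle$, we have $Y|0\rangle=F((K_0-E_0)/\eta)J(u)|0\rangle$. The subtraction of $\bar n$ ensures that $J(u)|0\rangle$ contains exactly one $\up$ particle, one $\dn$ particle and one $\dn$ hole. Their three excitation energies $|e_\nu-\mu|$ add up, so $F$ vanishes unless each is at most $2\eta$.

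Let $a_r$ and $a'_r$ be the projections of $k_r$ on the windows $(\mu,\mu+2\eta]$ and $[\mu-2\eta,\mu]$. Then
\begin{multline}
\|Y|0\rangle\|^2\le g^2\iint dr\,dr'\,|(Xu)(r)|\,|(Xu)(r')|\\ \times|\langle a_r,a_{r'}\rangle|^2\,|\langle a'_r,a'_{r'}\rangle| .
\end{multline}
By Eq.~\eqref{eq:K3}, $\|a_r\|^2$ and $\|a'_r\|^2$ are at most $\rho_\eta=C\rho\Lambda^{-1}\log\mu$. Also $\int dr'|\langle a_r,a_{r'}\rangle|^2=\|Xa_r\|^2\le\rho_\eta$. Rule (ii) therefore bounds $\|Y|0\rangle\|^2$ by $g^2\rho_\eta^2$. The vector $Y^\dagger|0\rangle$ has two holes and one particle, and obeys the same bound. Hence
\begin{equation}
\langle\{Y^\dagger,Y\}\rangle_0\le CU^2\Lambda^{-2}\log^2\mu .
\label{eq:step3}
\end{equation}

\subsection{Conclusion}

For real $E$ we have $|z_n-E|^{-1}\le F(E/\eta)^2/(\pi T)+1/\eta$. The second term of Eq.~\eqref{eq:Sigma} thus has norm at most $\|F(\cL/\eta)J\|^2/(\pi T)+\|J\|^2/\eta$. By Eqs.~\eqref{eq:Jbound} and~\eqref{eq:step1}--\eqref{eq:step3}, this is at most
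\begin{equation}
CU^2\left[\frac{\log^2\mu}{\Lambda^2}+\delta\Lambda^{d/2}+\frac{\Lambda^{2+3d/2}}{\mu^2}+\frac\Lambda\mu\right].
\end{equation}
For $\Lambda=\mu^{1/7}$ and $d\le3$, the bracket is at most $C\mu^{-2/7}\log^2\mu$. Together with Eq.~\eqref{eq:first}, this gives $\|\Sigma(z_n)\|\le C\epsilon/\log\mu$ for all $n$.

Equations~\eqref{eq:exact} and~\eqref{eq:mats} now imply
\begin{equation}
\|\gamma-f(\xi)\|_1\le\frac{C\epsilon}{\log\mu}\,\Tr\frac1{1+|\xi|}.
\end{equation}
The ordered eigenvalues of $\xi$ and $h-\mu$ differ by at most $C$. By Eq.~\eqref{eq:K4} the trace is at most $C\cN\log\mu$, which proves Result~1.

\section{Poisson sums and proof of Result 2}
\label{app:trace}

Here $\alpha_z$ is fixed and operators act on the full one-body space.

\subsection{Symbols}

Let $\Op$ be the Weyl quantization in the rescaled variables, with Planck constant $1/\mu$. We use the following standard facts~\cite{Zworski}, for smooth symbols with bounded derivatives and smooth compactly supported $\phi$:
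\begin{align}
\Op(a)\Op(b)&=\Op(ab)+O(1/\mu),\nonumber\\
\|\Op(a)\|&\le\sup|a|+o(1),\\
\phi(h/\mu)&=\Op(\phi(H))+O(1/\mu).\nonumber
\end{align}
The last also holds for functions of the commuting operators $n_\pm/\mu$ and $n_z/\mu$. In addition, conjugation by the evolution of a quadratic Hamiltonian transports a symbol exactly along the classical flow.

We say that $A$ \emph{has symbol} $a$, for $a$ continuous and compactly supported, if $\limsup_{\mu}\|A-\Op(a')\|\le\sup|a-a'|$ for every smooth compactly supported $a'$. Symbols add and multiply. Averaging over the flows of $n_\pm$ and $n_z$ shows that $\langle\varphi_\nu,A\varphi_\nu\rangle$ equals the angle average of $a$ at the actions $\nu/\mu$, up to an error $o(1)$ that is uniform in $\nu$.

By Eq.~\eqref{eq:mehler}, for each $s>0$,
\begin{equation}
\mu^{-d/2}e^{-sh/\mu}(r,r)-(2\pi s)^{-d/2}e^{-sv}\to0
\end{equation}
uniformly in $r$. By Weierstrass's theorem, the step function of $[0,1]$ can be bracketed between polynomials in $e^{-E}$ with no constant term, whose difference has an arbitrarily small integral against $(1+E)\,dE$. It follows that $\bar n/n_0-(1-v)_+^{d/2}\to0$ uniformly. Hence $V$ has symbol $U\chi(H)^2(1-v)_+^{d/2}$.

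\subsection{A trace formula}

Let $D=1$ for $d=2$ and $D=1/(2\alpha_z)$ for $d=3$. Suppose that $A$ has symbol $a$, that $B=B^\dagger$ has symbol $b$, and let $\bar b$ be the orbit average of $b$. We claim that
\begin{multline}
-\frac{\Tr[Af'(h-\mu+B)]}{D\mu^{d-1}}\\
=\sum_{m\in\mathbb Z}\cT(m\tau)\,e^{im\tau(\mu-\varepsilon_0)}\big\langle a\,e^{-im\tau\bar b}\big\rangle_F+o(1).
\label{eq:trace}
\end{multline}
For irrational $\alpha_z$ only the term $m=0$ is kept.

\emph{Energy window.} Let $0\le\zeta\le1$ be continuous, compactly supported and equal to $1$ on $[-1,1]$. Put $Z=\zeta((h-\mu)/\Delta)$. Write $-f'=\phi^2$ and $\Phi=\phi(h-\mu+B)$. Since $B$ is bounded and $\phi$ decays exponentially, both $\Phi$ and $\Phi(h-\mu)$ have squared Hilbert--Schmidt norm $O(\mu^{d-1})$. Since $1-Z\le|h-\mu|/\Delta$, we get $\|\Phi^2(1-Z)\|_1=O(\mu^{d-1}/\Delta)$. We may therefore insert $Z$ in the trace, let $\mu\to\infty$, and then let $\Delta\to\infty$.

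\emph{Time evolution.} We have $-f'(E)=\int\frac{dt}{2\pi}\cT(t)e^{-itE}$. The Dyson series for $Q_t=e^{-it(h+B)}e^{ith}$ converges in norm, uniformly in $\mu$. It shows that $AQ_t$ has symbol
\begin{equation}
a_t=a\exp\Big(-i\int_0^tb_{-s}\,ds\Big),
\end{equation}
where $b_s$ is $b$ transported along the flow of $H$. The trace to be computed is
\begin{equation}
\int\frac{dt}{2\pi}\cT(t)\sum_\nu\zeta\Big(\frac{e_\nu-\mu}\Delta\Big)e^{-it(e_\nu-\mu)}\langle\varphi_\nu,AQ_t\varphi_\nu\rangle .
\label{eq:windowed}
\end{equation}

\emph{Counting states.} At fixed $n_z$ and $n_++n_-$, the sum over $n_+$ is a Riemann sum. For $d=3$, the numbers $\alpha_zn_z$ modulo one run periodically through the multiples of $1/q$ if $\alpha_z$ is rational, and are equidistributed otherwise. The sum over $n_z$ is thus also a Riemann sum, multiplied by an average over these residues. By dominated convergence in $t$, the quantity~\eqref{eq:windowed} divided by $D\mu^{d-1}$ equals
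\begin{equation}
\frac{2\pi}\tau\sum_{k\in\mathbb Z}\zeta(E_k/\Delta)\,\hat c(E_k)+o(1).
\end{equation}
Here $E_k=\varepsilon_0-\mu+2\pi k/\tau$, $c(t)=\cT(t)\langle a_t\rangle_F$, and $\hat c(E)=\int\frac{dt}{2\pi}c(t)e^{-itE}$. For irrational $\alpha_z$ the sum is replaced by an integral over $E$.

The functions $c$ and $c'$ are continuous and decay exponentially. By Parseval's identity and the Cauchy--Schwarz inequality, the terms with $|E_k|>\Delta$ sum to $O(\Delta^{-1/2})$, uniformly in $\mu$. As $\Delta\to\infty$, Poisson summation gives $\sum_mc(m\tau)e^{im\tau(\mu-\varepsilon_0)}$, while the integral gives $c(0)$. Since $a_{m\tau}=ae^{-im\tau\bar b}$, this proves Eq.~\eqref{eq:trace}.

\subsection{Angular momentum and atom number}

Let $X_1=\chi_1(h/\mu)$, with $\chi_1$ smooth, compactly supported, between $0$ and $1$, and equal to $1$ on $[0,\kappa]$. Put $\tilde\ell=\ell X_1/\mu$, which has symbol $L\chi_1(H)$. Replacing $\ell$ by $\mu\tilde\ell$ changes our traces by exponentially small amounts. Result~1 then gives
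\begin{equation}
\Tr(\ell\gamma)=\mu\Tr[\tilde\ell f(h-\mu+V-\lambda\tilde\ell)]+o(\mu^d).
\end{equation}
At $\lambda=0$ the trace on the right vanishes by time reversal. It therefore equals
\begin{equation}
-\int_0^\lambda d\lambda'\,\Tr[\tilde\ell^{\,2}f'(h-\mu+V-\lambda'\tilde\ell)].
\end{equation}
Apply Eq.~\eqref{eq:trace}, with $a=L^2$ and $\bar b=Uw-\lambda'L$ on the surface $H=1$. A reflection in a plane containing the axis reverses $L$ and preserves $w$. We can thus replace $e^{im\tau\lambda'L}$ by a cosine, and integrating over $\lambda'$ gives
\begin{multline}
\Tr(\ell\gamma)=D\mu^d\lambda\langle L^2\rangle_F\\
\times\Big[1+\sum_{m\ne0}\cT(m\tau)\cD_me^{im\tau(\mu-\varepsilon_0)}+o(1)\Big],
\label{eq:num}
\end{multline}
with $\cD_{-m}=\cD_m^*$.

For the denominator, Eq.~\eqref{eq:apriori} and $r_\perp^2\le2h$ give $\Tr[r_\perp^2(\gamma-\Pi)]=O(\mu^d\log\mu)$. Summing $\langle\varphi_\nu,r_\perp^2\varphi_\nu\rangle=n_++n_-+1$ over the Fermi sea yields
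\begin{equation}
\alpha\Tr(r_\perp^2\gamma)=D\mu^d\lambda\,\frac{2}{d(d+1)}\,[1+o(1)].
\label{eq:den}
\end{equation}
The actions are uniformly distributed on a simplex, so $\langle L^2\rangle_F=2/[d(d+1)]$. The ratio of Eqs.~\eqref{eq:num} and~\eqref{eq:den} is Eq.~\eqref{eq:res2}. The argument applies equally along any convergent sequence of parameters $(T,\lambda,U)$, which gives the stated uniformity.

Finally, let $d=2$. Result~1 gives $N=2\Tr f(\xi)+o(\mu)$. Interpolate linearly between $V$ and $UX_1/2$. The derivative of the trace along this path is given by Eq.~\eqref{eq:trace}, with $a=U(1/2-v)$ on the surface $H=1$. This $a$ has zero average on each orbit, whereas $\bar b$ is constant on each orbit. Every term of the sum therefore vanishes, which proves Eq.~\eqref{eq:N}.

\end{document}
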